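\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\e}{\epsilon}

\title{Motif Cut Sparsifiers from a Greedy Forest Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A motif cut sparsifier of a graph is a reweighted subgraph that preserves, up to a factor of $1\pm\e$, the total weight of the copies of a given motif that cross each cut. Kapralov, Makarov, Silwal, Sohler and Tardos proved that $\tO(n/\e^2)$ edges suffice for all connected motifs of constant size at once. They gave two algorithms with separate analyses, one based on hypergraph strengths and one on edge connectivities.

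We give a short proof of their theorem, for weighted and directed graphs and with both running times, using one algorithm and one sampling lemma. A greedy rule packs the edges into layers. In each layer, a cut is described by the edges of that layer which it cuts, and we take a union bound directly over these edge sets. The only outside result needed for correctness is the bounded differences inequality. For motifs of constant size the sparsifier has $O(n\log^2 n/\e^2)$ edges, a logarithmic factor fewer than in the original construction.
\end{abstract}

\section{Introduction}

Many methods for clustering networks measure a cut by the number of copies of a small pattern, or \emph{motif}, that it separates~\cite{BGL16}. When the motif is a single edge, a theorem of Bencz\'ur and Karger~\cite{BK15} says that all these numbers are approximately preserved by a reweighted subgraph of nearly linear size. Kapralov, Makarov, Silwal, Sohler and Tardos~\cite{KMSST22} extended this to arbitrary motifs. The weight of a copy is the product of its edge weights, and an $\e$-\emph{motif sparsifier} must preserve the total weight of the copies crossing each cut to within a factor of $1\pm\e$. Their main theorem is the following.

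\begin{theorem}[\cite{KMSST22}]\label{thm:intro}
Fix an integer $r\ge2$. For every $n$-vertex graph $G$, directed or undirected, and every $\e\in(0,1)$, some reweighted subgraph of $G$ with $\tO(n/\e^2)$ edges is an $\e$-motif sparsifier for all connected motifs on at most $r$ vertices simultaneously. It can be found with high probability in time $\tO(\min(T(r),n^{\omega\lceil r/3\rceil}))$, where $T(r)$ is the time to list all instances of these motifs and $\omega$ is the exponent of matrix multiplication.
\end{theorem}

We give a new and self-contained proof of Theorem~\ref{thm:intro}, and of its general form for weighted graphs and motifs of any size (Theorem~\ref{thm:main}).

\paragraph{The original proof.}
The two running times in~\cite{KMSST22} come from two arguments. The first passes to the hypergraph of motif instances and decomposes it into strong components. It relies on the hypergraph cut counting theorem of Kogan and Krauthgamer~\cite{KK15} and on the strength estimation algorithm of Chekuri and Xu~\cite{CX18}. The second groups the instances into dyadic connectivity classes and builds an auxiliary hypergraph for each class. It relies on the bound of Fung, Hariharan, Harvey and Panigrahi~\cite{FHHP19} on the number of cut projections, and on a nearly quadratic algorithm for all-pairs maximum flow~\cite{AKL22}.

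\paragraph{The new proof.}
We use none of these four results and neither decomposition. They are replaced by a greedy labeling of the edges, whose two properties take a few lines each to verify (Lemma~\ref{lem:labels}). Given the labels, the sampling step is analyzed by a union bound over sets of edges and the Cauchy--Schwarz inequality (Lemma~\ref{lem:round}). The same analysis gives both running times, since listing and matrix multiplication are just two ways to evaluate the same edge scores.

\paragraph{Induced motifs.}
Copies of a motif need not be induced in this paper. The lower bound for induced copies in~\cite{KMSST22} is a separate result, which we do not revisit.

\subsection{Related Work}

The closest work is~\cite{KMSST22}, and we keep its outer scheme. That scheme scores an edge by summing over the instances that contain it, protects the edges of high score, samples the others with probability close to one, and repeats. Also from~\cite{KMSST22} are the use of a martingale inequality to handle overlapping instances, and the idea of rating an instance by its weakest edge in the motif weighted graph. Jiang and Peng~\cite{JP26} recently built a quantum algorithm for triangles on the strength-based version of the scheme, and proved that $\Omega(n/\e^2)$ edges can be necessary. We know of no other proof of Theorem~\ref{thm:intro}.

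Our labels are a variant of the forest indices of Nagamochi and Ibaraki~\cite{NI92}, which were used as sampling parameters in~\cite{FHHP19}. Giving priority to heavy edges is the idea behind the maximum spanning forest packings of Abraham et al.~\cite{ADK16} and of Forster and de Vos~\cite{FdV21}. The sampling analyses in~\cite{FHHP19,FdV21} go through the cut projection bound. Describing a cut by its intersection with one tree of a packing is due to Karger~\cite{Kar00}, and writing a cut value as a sum over connectivity thresholds is due to Bencz\'ur and Karger~\cite{BK15}. Our contribution is the exchange rule of Lemma~\ref{lem:labels}, and the observation that an error bound for each separate layer can be integrated with no counting of small cuts.

Two further ingredients are standard. Summing the errors of successive rounds as a geometric series appears, for example, in~\cite{CGP18}. The reduction from subgraph counting to matrix multiplication goes back to Ne\v{s}et\v{r}il and Poljak~\cite{NP85}, and a version of it is used in~\cite{KMSST22}.

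\section{Technical Overview}

Let $c_e$ be the total weight of the motif instances that contain the edge $e$. We give $e$ an interval $(\lambda_e-c_e,\lambda_e]$ of length $c_e$ on the positive real line, and let the \emph{layer} $F_t$ consist of the edges whose interval contains $t$. The intervals are placed so that $F_t$ connects the endpoints of every edge with $\lambda_e\ge t$.

Fix a cut, and suppose that it contains $d_t$ edges of $F_t$. These $d_t$ edges determine which edges of label at least $t$ are cut. Hence they determine which instances made of such edges cross the cut. There are at most $n^{2d_t}$ ways to choose them, so the union bound in layer $t$ costs about $d_t\log n$ in the exponent.

Next, spread the weight of each instance evenly over the layers below its smallest label. This writes the motif value of the cut as $\int f_t\,dt$. If we sample only edges of score at most $\tau$, then the error in $f_t$ is about $\sqrt{\tau f_t d_t\log n}$. Now $\int d_t\,dt$ is exactly the $c$-weight of the cut, which for a fixed motif is within a constant factor of its motif value. By Cauchy--Schwarz, the relative error is therefore $O(\sqrt{\tau\log n})$.

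Finally, the scores sum to $O(n\log n)$. In a graph with $m$ edges we can thus sample half of the edges with $\tau=O(n\log n/m)$. Repeating this step proves the theorem.

\section{Preliminaries}

Let $G=(V,E,w)$ be a directed or undirected graph with positive edge weights and no loops. Write $n=|V|\ge2$ and $m=|E|\le n^2$. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. Directions are ignored when we speak of paths, forests or connectivity. Running times count arithmetic operations and comparisons at unit cost, and $\omega\ge2$ is a constant such that two $N\times N$ matrices can be multiplied in time $O(N^\omega)$.

\begin{definition}[Motif Cut Sparsifier~\cite{KMSST22}]
A \emph{motif} $M$ is a connected graph with at least one edge, directed if $G$ is. An \emph{instance} of $M$ is a subgraph of $G$ isomorphic to $M$. We identify it with its edge set $I$ and put $w(I)=\prod_{e\in I}w(e)$. It \emph{crosses} $S$ if $I\cap\delta(S)\ne\emptyset$. Let
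\[
\Val_{M,G}(S)=\sum_{I\text{ crosses }S}w(I).
\]
A weighted graph $G'$ on $V$ is an \emph{$(M,\e)$-motif cut sparsifier} of $G$ if
$|\Val_{M,G'}(S)-\Val_{M,G}(S)|\le\e\,\Val_{M,G}(S)$ for all $S\subseteq V$.
\end{definition}

We will use the bounded differences inequality.

\begin{lemma}[McDiarmid~\cite{McD89}]\label{lem:mcd}
Let $X$ be a function of finitely many independent random variables. Suppose that changing the $i$-th variable changes $X$ by at most $b_i$, and that $\sum_i b_i^2\le b$, where $b>0$. Then $\Pr[|X-\mathbb EX|>s]\le2\exp(-2s^2/b)$ for all $s>0$.
\end{lemma}

For the running time only, we also use dynamic trees~\cite{ST83}. They maintain an $n$-vertex forest with labeled edges in $O(\log n)$ amortized time per operation. The operations are inserting an edge, deleting an edge, testing whether two vertices are connected, and finding an edge of minimum label on the path between them.

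\subsection{Greedy Labels}

Algorithm~\ref{alg:labels} takes a set of at most $n^2$ edges on $V$, possibly parallel, with positive weights $c_e$. It gives each edge a label $\lambda_e\ge c_e$. With dynamic trees it needs $O(\log n)$ amortized time per edge.

\begin{algorithm}[H]
\caption{Greedy Labels}\label{alg:labels}
\begin{algorithmic}[1]
\Procedure{Labels}{$c$}
\State $H\gets$ the forest on $V$ with no edges
\For{each edge $e=uv$, in nonincreasing order of $c_e$}
  \If{$H$ contains no $u$--$v$ path}
    \State $\lambda_e\gets c_e$, and add $e$ to $H$
  \Else
    \State let $g$ be an edge of minimum label on the $u$--$v$ path in $H$
    \State $\lambda_e\gets\lambda_g+c_e$, and replace $g$ by $e$ in $H$
  \EndIf
\EndFor
\State \Return $\lambda$
\EndProcedure
\end{algorithmic}
\end{algorithm}

For $t>0$, define the \emph{layer} $F_t=\{e:\lambda_e-c_e<t\le\lambda_e\}$.

\begin{lemma}\label{lem:labels}
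The labels have the following properties.
\begin{enumerate}
\item[(a)] $\sum_e c_e/\lambda_e\le4n\ln n$.
\item[(b)] If $\lambda_e\ge t>0$, then the endpoints of $e$ are joined by a path in $F_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each edge is replaced at most once, so the edges split into chains $e_1,e_2,\dots$ in which $e_{j+1}$ replaced $e_j$ and $e_1$ replaced nothing. The first edge of a chain merges two components of $H$, and replacements do not change the components. So there are fewer than $n$ chains. Weights are nonincreasing along a chain, and therefore
\[
\lambda_{e_j}=c_{e_1}+\dots+c_{e_j}\ge j\,c_{e_j}.
\]
Each chain thus contributes at most $\sum_{j\le n^2}1/j\le1+2\ln n\le4\ln n$.

(b) Fix $t$ and use induction on the order of processing. If $\lambda_e-c_e<t$, then $e$ itself is in $F_t$. Otherwise $e$ replaced an edge $g$ with $\lambda_g=\lambda_e-c_e\ge t$. By the choice of $g$, the endpoints of $e$ are joined by a path of earlier edges, all with labels at least $t$. Apply the induction hypothesis to each of these edges.
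\end{proof}

\section{Main Results}

For the rest of the paper, $M_1,\dots,M_L$ are motifs with at most $r$ vertices and at most $q$ edges each, and $\gamma\ge1$ is an arbitrary constant. The notation $\tO$ hides factors polynomial in $\log n$, $r$ and $q$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes a weighted graph $G$, motifs $M_1,\dots,M_L$ and $\e\in(0,1)$, and satisfies the following with probability at least $1-(L+1)n^{-\gamma}$. Its output is a reweighted subgraph of $G$ with
\[
O\bigl(Lq^5\,n\log^2n/\e^2\bigr)
\]
edges that is an $(M_i,\e)$-motif cut sparsifier of $G$ for every $i$. It can be implemented to run in either of the following times:
\begin{enumerate}
\item[(i)] $\tO\bigl(Lm+\sum_iT_i\bigr)$, where $T_i$ is the time to list the instances of $M_i$ in $G$;
\item[(ii)] $\tO\bigl(Ln^{\omega\lceil r/3\rceil}\bigr)$.
\end{enumerate}
\end{theorem}

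This contains both upper bounds of~\cite[Section 4]{KMSST22}. The smaller of the size bounds proved there is $O(Lrq^4n(\log n+r)\log^2n/\e^2)$, and ours is no larger because we may take $q\le r^2$. Their counterpart of (ii) has an additional term $r^r$ and a factor logarithmic in the ratio of the largest to the smallest weight.

To deduce Theorem~\ref{thm:intro}, take all motifs on at most $r$ vertices. Then $L$ and $q$ are constants, and $T(r)\ge m$ because a single edge is a motif. Run the two implementations in parallel and return the first output.

Section~\ref{sec:partial} analyzes one round of sampling. Section~\ref{sec:full} iterates it and proves Theorem~\ref{thm:main} with running time (i), and Section~\ref{sec:fast} proves (ii).

\section{Overview and Analysis of \textsc{PartialSparsification}}\label{sec:partial}

We first define the scores that decide which edges may be sampled.

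\begin{definition}[Score of an Edge]\label{def:score}
Let $M$ be one of the motifs, and let $I$ range over its instances in $G$. Put $c_e=\sum_{I\ni e}w(I)$, and let $\lambda$ be the output of \textsc{Labels} on the edges with $c_e>0$. The \emph{$M$-score} of an edge $e$ is
\[
\ell_M(e)=\sum_{I\ni e}w(I)\sum_{g\in I}\frac1{\lambda_g}.
\]
\end{definition}

Edges with $c_e=0$ lie in no instance. They have score zero and need no label. By Lemma~\ref{lem:labels}(a),
\begin{equation}\label{eq:scores}
\sum_e\ell_M(e)\le q\sum_Iw(I)\sum_{g\in I}\frac1{\lambda_g}=q\sum_{g:\,c_g>0}\frac{c_g}{\lambda_g}\le4qn\ln n.
\end{equation}

\begin{algorithm}[H]
\caption{Partial Sparsification}\label{alg:partial}
\begin{algorithmic}[1]
\Procedure{PartialSparsification}{$G=(V,E,w)$}
\State $B\gets$ the $\lceil m/2\rceil$ edges with the smallest values of $\sum_{i=1}^L\ell_{M_i}(e)$
\For{each $e\in B$, independently}
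  \State $\xi_e\gets0$ with probability $1/(q+1)$, and $\xi_e\gets1+1/q$ otherwise
  \State multiply the weight of $e$ by $\xi_e$, and delete $e$ if $\xi_e=0$
\EndFor
\State \Return the resulting graph $G'$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Note that $\mathbb E\xi_e=1$. For each $e\in B$, at least $m/2$ edges have a total score at least as large as that of $e$. Hence \eqref{eq:scores} gives
\begin{equation}\label{eq:tau}
\ell_{M_i}(e)\le\tau:=\frac{8Lqn\ln n}{m}\qquad\text{for all $e\in B$ and all $i$.}
\end{equation}

\begin{lemma}\label{lem:round}
Let $K=72(\gamma+9)Lq^3n\ln^2n$, and let $M$ be one of the motifs. With probability at least $1-n^{-\gamma-2}$, the graph $G'$ is an $(M,\sqrt{K/m})$-motif cut sparsifier of $G$.
\end{lemma}

\begin{proof}
Let $c$, $\lambda$ and $F_t$ be the weights, labels and layers for $M$. For an instance $I$ in $G$, put $\lambda_I=\min_{e\in I}\lambda_e$ and $w'(I)=w(I)\prod_{e\in I\cap B}\xi_e$. For $t>0$ and $S\subseteq V$, let $\mathcal A_t(S)$ be the family of instances that cross $S$ and have $\lambda_I\ge t$. Define
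\[
f_t(S)=\sum_{I\in\mathcal A_t(S)}\frac{w(I)}{\lambda_I},\qquad
f'_t(S)=\sum_{I\in\mathcal A_t(S)}\frac{w'(I)}{\lambda_I},\qquad
D_t(S)=F_t\cap\delta(S).
\]
A crossing instance belongs to $\mathcal A_t(S)$ exactly when $t\in(0,\lambda_I]$. The instances in $G'$ are those in $G$ that lost no edge. Hence
\begin{equation}\label{eq:layers}
\int_0^\infty f_t(S)\,dt=\Val_{M,G}(S),\qquad\int_0^\infty f'_t(S)\,dt=\Val_{M,G'}(S).
\end{equation}
Each edge $e$ belongs to $F_t$ for an interval of length $c_e$, so
\begin{equation}\label{eq:budget}
\int_0^\infty|D_t(S)|\,dt=\sum_{e\in\delta(S)}c_e=\sum_Iw(I)\,|I\cap\delta(S)|\le q\,\Val_{M,G}(S).
\end{equation}
Let $\theta=(\gamma+9)\ln n$. We will show that, with probability at least $1-n^{-\gamma-2}$,
\begin{equation}\label{eq:dev}
|f'_t(S)-f_t(S)|\le3\sqrt{q\tau\theta\,f_t(S)\,|D_t(S)|}\qquad\text{for all $t>0$ and $S\subseteq V$.}
\end{equation}
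This implies the lemma. Indeed, integrating \eqref{eq:dev} and using Cauchy--Schwarz with \eqref{eq:layers} and \eqref{eq:budget} gives
\[
|\Val_{M,G'}(S)-\Val_{M,G}(S)|\le3q\sqrt{\tau\theta}\;\Val_{M,G}(S)=\sqrt{K/m}\;\Val_{M,G}(S).
\]

\emph{The set $D_t(S)$ determines the event.} Fix $t$. By Lemma~\ref{lem:labels}(b), for each edge $e$ with $\lambda_e\ge t$ we can fix a path in $F_t$ between its endpoints. Then $e\in\delta(S)$ if and only if this path has an odd number of edges in $D_t(S)$. So $D_t(S)$ determines $\mathcal A_t(S)$, and with it the inequality in \eqref{eq:dev}. In particular, if $D_t(S)$ is empty then so is $\mathcal A_t(S)$.

\emph{One event.} Fix $t$ and $S$. If $\mathcal A_t(S)$ is empty, both sides of \eqref{eq:dev} vanish, so assume it is not. By independence, $\mathbb Ef'_t(S)=f_t(S)$. For $e\in B$ let
\[
a_e=\sum_{I\in\mathcal A_t(S):\,e\in I}\frac{w(I)}{\lambda_I}.
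\]
Then $a_e\le\ell_M(e)\le\tau$ by \eqref{eq:tau}, and $\sum_{e\in B}a_e\le qf_t(S)$. Each $w'(I)$ lies between $0$ and $(1+1/q)^qw(I)<3w(I)$, so changing $\xi_e$ changes $f'_t(S)$ by at most $3a_e$. Since $\sum_{e\in B}(3a_e)^2\le9q\tau f_t(S)$, Lemma~\ref{lem:mcd} shows that the inequality in \eqref{eq:dev} fails with probability at most $2\exp(-\theta|D_t(S)|)$.

\emph{The union bound.} For $t$ above the largest label, $\mathcal A_t(S)$ is empty. The numbers $\lambda_e$ and $\lambda_e-c_e$ split the remaining values of $t$ into at most $2n^2$ intervals, on each of which $F_t$ and $\{e:\lambda_e\ge t\}$ are constant. It suffices to consider one $t$ from each interval and one $S$ for each nonempty value of $D_t(S)$. There are at most $n^{2d}$ sets of $d$ edges. So \eqref{eq:dev} fails with probability at most
\[
2n^2\sum_{d\ge1}n^{2d}\cdot2n^{-(\gamma+9)d}\le8n^{-\gamma-5}\le n^{-\gamma-2}.\qedhere
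\]
\end{proof}

\section{Analysis of \textsc{MotifSparsification}}\label{sec:full}

The full algorithm repeats the sampling step until few edges remain. Scores are recomputed in every round.

\begin{algorithm}[H]
\caption{Motif Sparsification}\label{alg:full}
\begin{algorithmic}[1]
\Procedure{MotifSparsification}{$G,\e$}
\State $m_*\gets(32q/\e)^2K$ \Comment{$K$ is defined in Lemma~\ref{lem:round}}
\While{$G$ has more than $m_*$ edges}
  \State $G\gets\Call{PartialSparsification}{G}$
\EndWhile
\State \Return $G$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} with running time (i)]
The output has at most $m_*=O(Lq^5n\log^2n/\e^2)$ edges.

Call a round that starts with $m$ edges \emph{good} if it deletes at least $m/(8q)$ edges and the conclusion of Lemma~\ref{lem:round} holds for all $L$ motifs. The expected number of deleted edges is $|B|/(q+1)\ge m/(4q)$. By Lemma~\ref{lem:mcd} and $m>m_*$, fewer than $m/(8q)$ are deleted with probability at most $2\exp(-m/(32q^2))\le n^{-\gamma-2}$. So, conditioned on the past, a round fails to be good with probability at most $(L+1)n^{-\gamma-2}$. A good round deletes an edge, so the first round that is not good, if there is one, is among the first $n^2$. Thus all rounds are good with probability at least $1-(L+1)n^{-\gamma}$. Assume that they are.

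There are then $O(q\log n)$ rounds. Number them backwards, starting from $j=0$ for the last one. Round $j$ starts with at least $m_*(1-\frac1{8q})^{-j}$ edges. The relative errors $\eta_j$ given by Lemma~\ref{lem:round} therefore satisfy
\[
\sum_j\eta_j\le\sqrt{K/m_*}\,\sum_{j\ge0}\Bigl(1-\frac1{8q}\Bigr)^{j/2}\le\frac{\e}{32q}\sum_{j\ge0}\Bigl(1-\frac1{16q}\Bigr)^{j}=\frac\e2.
\]
Every motif cut value is multiplied by a factor between $\prod_j(1-\eta_j)\ge1-\e/2$ and $\prod_j(1+\eta_j)\le\exp(\e/2)\le1+\e$, as required.

For the running time, list the instances once, at the start. In each round, discard those that have lost an edge. One pass over the list for $M_i$ computes $c$. After a call to \textsc{Labels}, a second pass computes $\ell_{M_i}$. Each pass takes $O(q)$ time per instance, so a round takes time $O(Lm\log n+q\sum_iT_i)$. This gives (i).
\end{proof}

\section{Sparsification without Enumeration}\label{sec:fast}

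It remains to compute the scores without a list of instances. Both $c_e$ and $\ell_M(e)$ are sums of products over the instances that contain $e$, provided we work in the ring $\mathcal R=\mathbb R[z]/(z^2)$. A matrix product over $\mathcal R$ costs three real matrix products.

\begin{lemma}\label{lem:matrix}
Let $M$ be one of the motifs, let $\alpha$ be its number of automorphisms, and let $N=n^{\lceil r/3\rceil}$. Given $x_e\in\mathcal R$ for $e\in E$, the values
\[
P_e(x)=\alpha\sum_{I\ni e}\prod_{g\in I}x_g\qquad(e\in E)
\]
can all be computed in time $O(N^\omega+r^2N^2)$.
\end{lemma}

\begin{proof}
An \emph{embedding} is an injective map $\phi:V(M)\to V$ that takes edges to edges. Its weight is $\prod_{h\in E(M)}x_{\phi(h)}$. Each instance is the image of exactly $\alpha$ embeddings, so $P_e(x)$ is the total weight of the embeddings that use $e$. Set $x$ to zero on non-edges.

Split $V(M)$ into parts $U_1,U_2,U_3$ of size at most $\lceil r/3\rceil$, with indices read modulo~$3$. Assign each edge of $M$ to one index $i$ such that $U_i\cup U_{i+1}$ contains both its endpoints. Define a matrix $A_i$ whose rows are the maps $\phi_i:U_i\to V$ and whose columns are the maps $\phi_{i+1}:U_{i+1}\to V$. If $\phi=\phi_i\cup\phi_{i+1}$ is injective, the entry is the product of $x_{\phi(h)}$ over the edges $h$ assigned to $i$. Otherwise the entry is zero.

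The product $A_1[\phi_1,\phi_2]\,A_2[\phi_2,\phi_3]\,A_3[\phi_3,\phi_1]$ is the weight of $\phi_1\cup\phi_2\cup\phi_3$ if this map is an embedding, and is zero otherwise. The embeddings that extend $\phi=\phi_i\cup\phi_{i+1}$ therefore have total weight
\[
A_i[\phi_i,\phi_{i+1}]\cdot(A_{i+1}A_{i+2})[\phi_{i+1},\phi_i].
\]
For every $i$, every such $\phi$, and every $h$ assigned to $i$ with $\phi(h)\in E$, add this number to a counter for $\phi(h)$. An embedding that uses $e$ maps exactly one edge of $M$ to $e$, so the counter for $e$ ends at $P_e(x)$. The cost is three products of matrices of dimension at most $N$, plus $O(r^2)$ operations per entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} with running time (ii)]
In each round and for each motif $M$, apply Lemma~\ref{lem:matrix} twice. Taking $x_e=w(e)$ gives the numbers $\alpha c_e$. Running \textsc{Labels} on the positive ones gives $\alpha\lambda_e$, since Algorithm~\ref{alg:labels} commutes with scaling. Now take $x_e=w(e)\bigl(1+z/(\alpha\lambda_e)\bigr)$ if $c_e>0$, and $x_e=0$ otherwise. Because $z^2=0$,
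\[
P_e(x)=\alpha\sum_{I\ni e}w(I)\Bigl(1+z\sum_{g\in I}\frac1{\alpha\lambda_g}\Bigr)=\alpha c_e+z\,\ell_M(e).
\]
The coefficient of $z$ is the score, and $\alpha$ never has to be computed. A round takes time $O(L(N^\omega+r^2N^2+m\log n))$, where $m\le N^2$, and there are $O(q\log n)$ rounds. This gives (ii).
\end{proof}

\end{document}
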